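\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\fq{\mathfrak{q}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\N{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Reg}{Reg}

\title{On the Leading Term in the Gross--Stark Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
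\maketitle

\begin{abstract}
We determine the first nonzero Taylor coefficient at $s=0$ of the $p$-adic $L$-function of a totally odd character of a totally real field, without assuming that Gross's regulator is nonzero. We also prove an analogous congruence for Stickelberger elements of finite cyclic extensions, where the regulator does vanish in examples.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a formula for the leading term at $s=0$ of the Deligne--Ribet $p$-adic $L$-function that holds for every totally odd character and every prime $p$.

The Gross--Stark formula expresses one Taylor coefficient of this function as a determinant of logarithms of Brumer--Stark units, the units whose analytic formulas are compared in \cite{DHS}. The nonvanishing of that determinant is an open problem, so the coefficient is not known to be the leading one. We replace the determinant by an invariant of the unramified Iwasawa module. This invariant is never zero, and it equals Gross's regulator whenever the latter is nonzero.

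Here are the precise statements. Let $F$ be a totally real field, $\chi$ a totally odd character of $\Gal(\overline F/F)$ of finite order, and $H$ the CM field that it cuts out. Fix a prime $p$, embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$, and a finite extension $E/\Q_p$ containing the values of $\chi$. Write $\kappa$ and $\omega$ for the cyclotomic and Teichm\"uller characters. Let $L$ be the cyclotomic $\Z_p$-extension of $F$, and put $K=HL$ and $\cG=\Gal(K/F)$. Let $S$ consist of the places of $F$ that divide $p\infty$ or ramify in $K$. Let $R\subset S$ be the set of primes that split completely in $H$, and put $r=\#R$. The value $L_{S-R}(\chi,0)$, with the Euler factors in $S-R$ removed, is a nonzero algebraic number. Gross \cite{Gr81} defined an $r\times r$ determinant $\cR_p(\chi)$, recalled in \S\ref{s:notation}, and made the following prediction.

\begin{conjecture}[Gross]\label{c:gross}
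\begin{enumerate}
\item $L_p(\chi\omega,s)=L_{S-R}(\chi,0)\,\cR_p(\chi)\,s^r+O(s^{r+1})$.
\item $\cR_p(\chi)\neq0$.
\end{enumerate}
\end{conjecture}

Part 1 is a theorem of Dasgupta, Kakde and Ventullo \cite{DKV}, which followed the case $r=1$ in \cite{DDP,Ve}. Part 2 is the Gross--Kuz'min conjecture. It holds when $r=1$ or when $H$ is abelian over $\Q$, but it is open in general, even for $r=2$.

Let $X$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $K$, and set
\[ V=X\otimes_{\Z_p[[\cG]]}E[[t]],\qquad g\longmapsto\chi^{-1}(g)\exp(t\log_p\kappa(g)). \]
This $E[[t]]$-module has finite length $m$. The Frobenius elements at the primes of $R$ and the inertia groups at the same primes give, respectively, isomorphisms
\[ i\colon E^R\longrightarrow V[t],\qquad \pi\colon V/tV\longrightarrow E^R, \]
and $\cR_p(\chi)=\det(\pi\circ i)$; see \S\ref{s:R2}. Write $V$ as a direct sum of cyclic modules of lengths $m_1,\dots,m_r$, with generators $v_1,\dots,v_r$. We define the \textbf{higher Gross regulator} by
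\begin{equation}\label{e:reg}
\cR(\chi)=\frac{\det\big(\pi(v_1),\dots,\pi(v_r)\big)}{\det\big(i^{-1}(t^{m_1-1}v_1),\dots,i^{-1}(t^{m_r-1}v_r)\big)}\neq0 .
\end{equation}
Gross's regulator is nonzero exactly when all the $m_a$ equal $1$, and then $\cR(\chi)=\cR_p(\chi)$. Our main theorem needs no such hypothesis.

\begin{theorem}\label{t:main}
For every $F$, $\chi$ and $p$, including $p=2$, we have
\[ L_p(\chi\omega,s)=L_{S-R}(\chi,0)\,\cR(\chi)\,s^m+O(s^{m+1}). \]
\end{theorem}

That the order of vanishing is $m$ is a consequence of the Iwasawa main conjecture \cite{Wi}. The main conjecture gives the leading coefficient only up to a unit, and the new assertion is its exact value.

There is a counterpart for the integral conjecture of \cite{Gr88}. Let $L/F$ now be cyclic of $p$-power degree $n>1$, with generator $\gamma$, and define $K$, $S$, $R$ and $X$ as before. Assume:
\begin{itemize}
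\item[(H)] the order of $\chi$ is prime to $p$, we have $\chi\omega\neq1$, the $\chi^{-1}$-part of $\Cl(H)\otimes\cO_E$ is zero, and every prime in $R$ is totally ramified in $L$.
\end{itemize}
Let $k$ be the residue field of $E$ and put $t=\gamma-1$. Let $V$ be the $\chi^{-1}$-part of $\Cl(K)\otimes k$, and let $m$ be its dimension. Write $\theta\in\cO_E[\Gal(L/F)]$ for the Stickelberger element, whose value at a character $\varphi$ is $L_S(\chi\varphi^{-1},0)$.

\begin{theorem}\label{t:finite}
Assume \textup{(H)}. If $m\le n-2$, then \eqref{e:reg} defines an element $\cR(\chi)\in k^*$, and
\[ \theta\equiv L_{S-R}(\chi,0)\,\cR(\chi)\,t^m\pmod{t^{m+1}}\quad\text{in } k[\Gal(L/F)]. \]
If $m\ge n-1$, then the image of $\theta$ in this ring is divisible by $t^{n-1}$.
\end{theorem}

The integral conjecture describes $\theta$ only modulo $t^{r+1}$. In \S\ref{s:example} we give an example with $m>r$.

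\begin{remark}
We do not prove the Gross--Kuz'min conjecture, and in this respect our result falls short of Conjecture~\ref{c:gross}. If that conjecture is true, then Theorem~\ref{t:main} reduces to the theorem of \cite{DKV}. What we show is that the leading term can be determined without it.
\end{remark}

The deep input in our proof is the minus part of the equivariant Tamagawa number conjecture. It was proved by Dasgupta, Kakde and Silliman \cite{DKS}, and earlier away from $2$ by Bullach, Burns, Daoud and Seo \cite{BBDS}. Burns, Kurihara and Sano \cite{BKS17} compare the main conjecture with the Tamagawa number conjecture by descent, assuming the Gross--Kuz'min conjecture. The link between $\cR_p(\chi)$ and the Iwasawa module goes back to Federer and Gross \cite{FG}. The idea of repairing a degenerate regulator by higher ones is due to Bertolini and Darmon \cite{BD}, for $p$-adic heights. Sano \cite{Sa} has developed a general formalism for it, and our Lemma~\ref{l:pres} is an elementary statement of the same kind.

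We prove both theorems at once by comparing three constants. The first, $\cR_1$, is the leading coefficient of the Stickelberger element divided by $L_{S-R}(\chi,0)$. The second is the class group invariant $\cR_2=\cR(\chi)$. The third, $\cR_3$, is the leading coefficient of the determinant of a complex that computes Galois cohomology with compact support. In \S\ref{s:23} we prove $\cR_2=\cR_3$. We attach to this complex an explicit complex of local cochains at each prime of $R$, and so obtain a presentation of $V$ from which both $i$ and $\pi$ can be read off. In \S\ref{s:13} we deduce $\cR_1=\cR_3$ from \cite{DKS}.

\section{Preliminaries for the class group formula}

\subsection{Notation}\label{s:notation}

We treat the following two cases together.
\begin{itemize}
\item[(I)] $L/F$ is the cyclotomic $\Z_p$-extension, $k=E$, $n=\infty$, and $\Psi(g)=\exp(t\log_p\kappa(g))$.
\item[(II)] $L/F$ is cyclic of degree $n$, hypothesis (H) holds, $k$ is the residue field of $E$, and $\Psi(\gamma)=1+t$.
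\end{itemize}
In case (II) the prime $p$ is odd, because $\chi$ has even order. So $K$ is a CM field in both cases. Put $O=O_\infty=k[[t]]$ and $O_e=O/t^e$. Then $\Psi$ is a character $\Gal(L/F)\to O_n^*$. We let Galois groups act on $O_n$-modules through $\chi^{-1}\Psi$. Define a homomorphism $\lambda\colon\cG\to k$ by
\[ \Psi\equiv1-\lambda t\pmod{t^2}. \]

For each $v\in S$ fix a place of $\overline F$ above $v$. We write $w$ for its restriction to any subfield, $G_v$ for its decomposition group, and $\cG_v$ for the image of $G_v$ in $\cG$. For $\fq\in R$, the group $\cG_\fq$ is procyclic, $\chi$ is trivial on it, and $\lambda$ is nonzero on its inertia subgroup. The residue degree $f_\fq$ of $\fq$ in $K/F$ is finite and is invertible in $k$. For $v\in S-R$ there is $g\in\cG_v$ such that $\chi^{-1}\Psi(g)-1$ is a unit.

Reciprocity maps send uniformizers to arithmetic Frobenius elements. We write $\xi_\fq\colon G_\fq\to\Z_p$ for the unramified homomorphism with $\xi_\fq\circ\rec_\fq=\ord_\fq$.

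Let $G=\Gal(H/F)$. For a $\Z_p[G]$-module $B$ put $B_\chi=B\otimes_{\Z_p[G]}k$, where $G$ acts on $k$ by $\chi^{-1}$. If $B$ is the free $\Z_p$-module on the finite primes of $H$ above $S$, the chosen places identify $B_\chi$ with $k^R$. Let $U=(\cO_{H,S}^*\otimes\Z_p)_\chi$. The maps
\[ u\longmapsto\sum_{w'}\ord_{w'}(u)\,w',\qquad u\longmapsto\sum_{w'}\lambda(\rec_{w'}u)\,w', \]
where $w'$ runs over the primes of $H$ above $R$, induce maps $o,\ell\colon U\to k^R$. The $\chi^{-1}$-parts of the unit group and the class group of $H$ vanish, after tensoring with $E$ in case (I) and with $\cO_E$ in case (II). Hence $o$ is an isomorphism. We set
\[ M=\ell\circ o^{-1}. \]
In case (I) we have $\lambda\circ\rec_\fq=\log_p\circ\,\N_{F_\fq/\Q_p}$, and Gross's regulator is $\cR_p(\chi)=\det(-M)$.

\subsection{Stickelberger elements}

Let $\Lambda=\cO_E[[\Gal(L/F)]]$, and let $\Lambda'$ be its localization at the kernel of the augmentation $\Lambda\to k$. Thus $\Lambda'$ is a local ring with residue field $k$, and $\Lambda'=\Lambda$ in case (II). The character $\Psi$ extends to a ring homomorphism $\Lambda'\to O_n$.

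By Deligne--Ribet \cite{DR} and Cassou-Nogu\`es \cite{CN}, there is an element $\theta\in\Lambda'$ with
\[ \varphi(\theta)=L_S(\chi\varphi^{-1},0) \]
for all characters $\varphi$ of $\Gal(L/F)$ of finite order. In case (I), $\Psi(\theta)$ is the Taylor series of $L_p(\chi\omega,t)$ at $t=0$. When $\Psi(\theta)\ne0$, we define $\cR_1$ by writing its first nonzero coefficient as $L_{S-R}(\chi,0)\,\cR_1$. In case (II), the value $L_{S-R}(\chi,0)$ is a unit of $\cO_E$; this is also shown by \eqref{e:aug} below.

\subsection{Modules of finite length}

Let $V$ be any $O$-module of finite length $m$, equipped with isomorphisms $i\colon k^R\to V[t]$ and $\pi\colon V/tV\to k^R$. Choose generators $v_a$ as in the introduction, and let $\Reg(V)\in k^*$ be the quotient in \eqref{e:reg}. A bar denotes reduction modulo $t$.

\begin{lemma}\label{l:pres}
Let $0\to Q\xrightarrow{A}Q\to V\to0$ be exact, with $Q$ free of finite rank over $O$. Let $q\colon\overline Q\to k^R$ and $j\colon k^R\to\overline Q$ be linear maps such that
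\begin{itemize}
\item $i(q(\bar x))$ is the class of $Ax/t$ whenever $Ax\in tQ$;
\item $j$ is a section of $\overline Q\to V/tV\xrightarrow{\pi}k^R$.
\end{itemize}
Then
\[ \det A\equiv\det(\bar A+jq)\,\Reg(V)\,t^m\pmod{t^{m+1}}. \]
In particular, $\Reg(V)$ does not depend on the generators $v_a$.
\end{lemma}

\begin{proof}
The rule $\bar x\mapsto Ax/t$ is an isomorphism $\ker\bar A\to V[t]$, so $q$ and $j$ exist. The map $\bar A+jq$ carries $\ker q$ isomorphically onto the image of $\bar A$. On $\ker q$ it equals $\bar A$, and on the quotients it induces $\pi^{-1}q$. So its determinant does not depend on $j$. It also carries $\ker\bar A$ onto $j(k^R)$ by a map that does not depend on $q$, and it induces $\bar A$ on the quotients. So the determinant does not depend on $q$.

The generators $v_a$ give the minimal resolution $A=\operatorname{diag}(t^{m_a})$. Every other resolution is isomorphic, over $V$, to the sum of this one and an identity map. Adding an identity map changes neither side of the congruence. Replacing $A$ by $gAh$, with $g$ and $h$ invertible, multiplies both leading coefficients by $\det(\bar g\bar h)$. It is therefore enough to treat the minimal resolution. There $\det A=t^m$ and $\bar A=0$, and $\det(jq)=\Reg(V)^{-1}$ by definition.
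\end{proof}

\section{The class group formula ($\cR_2$)}\label{s:R2}

In both cases the module of the introduction is
\[ V=X\otimes_{\Z_p[[\cG]]}O_n . \]
It has finite length $m$. In case (I) this follows from Iwasawa's theorem that $X$ is finitely generated and torsion over $\Z_p[[\Gal(K/H)]]$.

For $\fq\in R$ let $\mathrm{Fr}_w\in X$ be the Frobenius element of the chosen prime of $K$ above $\fq$. It is fixed by a generator $g$ of $\cG_\fq$, and $\chi^{-1}\Psi(g)-1$ is $t$ times a unit. So the image of $\mathrm{Fr}_w$ in $V$ is killed by $t$. We define $i\colon k^R\to V[t]$ by sending the basis vector at $\fq$ to $\mathrm{Fr}_w\otimes f_\fq^{-1}$.

The map $\pi$ comes from genus theory. Let $K_0$ be the largest abelian pro-$p$ extension of $H$ that contains $K$ and is unramified over $K$.

\begin{proposition}\label{p:genus}
There are isomorphisms
\begin{equation}\label{e:genus}
V/tV\cong\Gal(K_0/H)_\chi\cong(k^R\oplus k^R)\big/\{(y,My):y\in k^R\}.
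\end{equation}
For $\fq\in R$ and $x\in H_w^*$, the element $\rec_w(x)$ corresponds to the pair $(\ord_w x,\lambda(\rec_w x))$, placed in the coordinate $\fq$. The class of $i(y)$ corresponds to $(y,0)$.
\end{proposition}

\begin{proof}
The group $\Gamma=\Gal(K/H)$ is procyclic, so there is an exact sequence
\[ 0\to X_\Gamma\to\Gal(K_0/H)\to\Gamma\to0 . \]
Complex conjugation acts trivially on $\Gamma$, the character $\chi$ is odd, and $2$ is invertible in $k$. This gives the first isomorphism.

For a finite prime $w'$ of $H$ above $S$, let $Q_{w'}$ be the closure of the image of $(\ord_{w'},\rec_{w'})\colon H_{w'}^*\to\Z_p\times\Gamma$. An abelian extension of $H$ containing $K$ is unramified over $K$ exactly when its inertia groups inject into $\Gamma$. Class field theory therefore gives an exact sequence
\[ \cO_{H,S}^*\otimes\Z_p\to\bigoplus_{w'}Q_{w'}\to\Gal(K_0/H)\to\Cl(\cO_{H,S})\otimes\Z_p\to0 . \]
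We take $\chi^{-1}$-parts, and the class group disappears. The decomposition group of $w'$ in $G$ acts trivially on $Q_{w'}$, so only the primes above $R$ contribute. For these, $(\ord,\lambda)$ identifies $Q_{w'}\otimes k$ with $k^2$. The image of the $S$-units is then $\{(o(u),\ell(u)):u\in U\}$, which proves \eqref{e:genus}. Finally, $\mathrm{Fr}_w$ comes from the element $(f_\fq,1)$ of $Q_w\subset\Z_p\times\Gamma$.
\end{proof}

In the coordinates \eqref{e:genus} we put
\[ \pi(y,y')=y'-My. \]
Then $\pi\colon V/tV\to k^R$ is an isomorphism and $\pi\circ i=-M$. We will see in Theorem~\ref{t:23} that $i$ is an isomorphism onto $V[t]$ whenever $m\le n-2$. This inequality is automatic in case (I).

\begin{definition}
For $m\le n-2$ we set $\cR_2=\Reg(V)$. This is the constant $\cR(\chi)$ of \eqref{e:reg}.
\end{definition}

\section{Preliminaries for the cohomological formula}

\subsection{Cohomology with compact support}

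Let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$. For a topological $G_S$-module $B$ we use continuous cochains and put
\[ C(B)=\Cone\Big(C^\bullet(G_S,B)\to\bigoplus_{v\in S}C^\bullet(G_v,B)\Big). \]
This complex represents $R\Gamma_c(\cO_{F,S},B)[1]$. It comes with a map of complexes
\[ \delta\colon\bigoplus_{v\in S}C^\bullet(G_v,B)\to C(B). \]
Suppose that $B$ is a complete Noetherian semilocal $\Z_p$-algebra with finite residue fields, on which $G_S$ acts by a continuous character. Then $C(B)$ is a perfect complex of $B$-modules, and its formation commutes with derived base change between such rings; see \cite{Fl} and \cite[\S1.6]{FK}. When $B$ is finite over $\Z_p$, it also commutes with inverting $p$.

\subsection{Standard bases}

For $\fq\in R$ the character $\chi$ is trivial on $G_\fq$. Hence the constant $1_\fq=1$ and the homomorphism $\xi_\fq$ are cocycles on $G_\fq$, of degrees $0$ and $1$, with values in $\cO_E(\chi^{-1})$. Let $\lambda_\fq$ be the restriction of $\lambda$ to $G_\fq$.

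\begin{lemma}\label{l:bases}
Let $k'$ be $E$ or $k$. The complex $C(k'(\chi^{-1}))$ has cohomology only in degrees $0$ and $1$. The classes $\delta(1_\fq)$ and $\delta(\xi_\fq)$, for $\fq\in R$, are bases of $H^0$ and $H^1$ respectively. For $k'=k$ and $b\in k^R$ we have
\[ \sum_\fq b_\fq\,\delta(\lambda_\fq)=\sum_\fq(M^{\mathsf T}b)_\fq\,\delta(\xi_\fq). \]
\end{lemma}

\begin{proof}
The archimedean terms are acyclic. By Poitou--Tate duality, $H^a(C(k'(\chi^{-1})))$ is dual to $H^{2-a}(G_S,k'(\chi)(1))$, and $\delta$ is the transpose of localization. The group $H^0(G_S,k'(\chi)(1))$ is zero; in characteristic $p$ this uses $\chi\omega\ne1$. Since the class group does not contribute, localization identifies $H^2(G_S,k'(\chi)(1))$ with $\bigoplus_{\fq\in R}H^2(G_\fq,k'(1))$. This proves the assertion in degree $0$.

For the same reason, Kummer theory identifies $H^1(G_S,k'(\chi)(1))$ with $U$, formed with coefficients in $k'$. Local duality pairs a homomorphism $G_\fq\to k'$ with an element of $F_\fq^*$ through the reciprocity map. So, up to one common nonzero scalar, $\delta(\xi_\fq)$ and $\delta(\lambda_\fq)$ are the $\fq$-coordinates of $o$ and of $\ell=M\circ o$. As $o$ is an isomorphism, the remaining assertions follow.
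\end{proof}

Over $E$, the statement about bases uses no hypothesis on $\chi$. It therefore applies, after enlarging $E$, to $C(E(\rho))$ for every totally odd character $\rho$ of $G_S$ of finite order. One replaces $R$ by the set $R(\rho)$ of $v\in S$ with $\rho(G_v)=1$. We call these bases the \textbf{standard bases}.

\section{The cohomological formula ($\cR_3$)}\label{s:R3}

Let $g\in G_S$ act on $\Lambda$ as multiplication by $\chi^{-1}(g)[g]$. The complex $C(\Lambda)\otimes_\Lambda\Lambda'$ is perfect over a local ring. So it is quasi-isomorphic to a bounded complex of finite free modules whose differentials vanish over the residue field $k$. By Lemma~\ref{l:bases} this minimal complex has the form
\[ P=\big[\,P^0\xrightarrow{\ d\ }P^1\,\big], \]
with both terms of rank $r$.

Let $\Lambda_0$ be the quotient of $\Lambda'$ by its augmentation ideal. It is $E$ in case (I) and $\cO_E$ in case (II). The cohomology groups of $P\otimes E$ have dimension $r$, so $d$ vanishes on $P\otimes\Lambda_0$. Thus $P^a\otimes\Lambda_0=H^a(C(\Lambda_0(\chi^{-1})))$. The classes $\delta(1_\fq)$ and $\delta(\xi_\fq)$ are bases of these two modules, because they are bases over $k$. We lift them to bases of $P^0$ and $P^1$ and regard $d$ as a matrix. A different choice of lifts multiplies $\det d$ by a unit with augmentation $1$.

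\begin{definition}
When $\Psi(\det d)\neq0$, we let $\cR_3\in k^*$ be its first nonzero coefficient.
\end{definition}

\section{Equality of $\cR_2$ and $\cR_3$}\label{s:23}

The aim of this section is the following result.

\begin{theorem}\label{t:23}
If $m\le n-2$, then $i\colon k^R\to V[t]$ is an isomorphism and
\[ \Psi(\det d)\equiv\cR_2\,t^m\pmod{t^{m+1}}. \]
In particular $\cR_2=\cR_3$. If $m\ge n-1$, then $t^{n-1}$ divides $\Psi(\det d)$.
\end{theorem}

Fix an integer $e$ with $1\le e\le n-1$. Throughout, $B$ is either $O_e$ or its submodule $t^{e-1}O_e\cong k$. We compute $\Hom_O(V,B)$ by a Selmer complex in the sense of Nekov\'a\v r \cite{Ne}.

\subsection{The local complex}

The function $\eta=(1-\Psi)/t$ is defined modulo $t^{n-1}$. For $\fq\in R$ it restricts to a $1$-cocycle $\eta_\fq\colon G_\fq\to O_e$, and $\eta_\fq\equiv\lambda_\fq$ modulo $t$. Regard $\xi_\fq$ as a cochain with values in $O_e$, and let $\eta_\fq\cup\xi_\fq$ be the $2$-cocycle $(g,h)\mapsto\eta_\fq(g)\xi_\fq(h)$. The definition of the coboundary gives
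\[ \partial(1_\fq)=-t\,\eta_\fq,\qquad\partial(\xi_\fq)=-t\,\eta_\fq\cup\xi_\fq . \]
Let $T$ be the following complex, in degrees $0$, $1$ and $2$:
\[ O_e^R\xrightarrow{\ x\mapsto(0,-tx)\ }O_e^R\oplus O_e^R\xrightarrow{\ (a,b)\mapsto-ta\ }O_e^R . \]
We obtain a map of complexes $\iota\colon T\to\bigoplus_{v\in S}C^\bullet(G_v,O_e)$ whose components outside $R$ are zero. Its component at $\fq\in R$ is given in the three degrees by
\[ x\mapsto x_\fq1_\fq,\qquad(a,b)\mapsto a_\fq\xi_\fq+b_\fq\eta_\fq,\qquad x\mapsto x_\fq\,\eta_\fq\cup\xi_\fq . \]

\begin{lemma}\label{l:local}
The map $\iota\colon H^a(T\otimes B)\to\bigoplus_{v\in S}H^a(G_v,B)$ is bijective for $a=0$ and injective for $a=1$. For $a=1$ its image consists of the classes whose restrictions to the fields $K_w$ are unramified homomorphisms.
\end{lemma}

\begin{proof}
The archimedean places contribute nothing. Let $v\in S-R$ be finite. The abelian group $\cG_v$ contains an element $g$ such that $g-1$ is invertible on $B$, so $H^*(\cG_v,B)=0$. Thus $H^0(G_v,B)=0$, and restriction to $K_w$ is injective on $H^1$. An unramified equivariant homomorphism takes values in $B^{\cG_v}=0$. This proves the lemma at $v$.

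Let $\fq\in R$ and let $g$ generate $\cG_\fq$. Then $\eta_\fq(g)$ is a unit, so $H^0(G_\fq,B)=B[t]$, as required. A cocycle $a\xi_\fq+b\eta_\fq$ with $ta=0$ restricts over $K_w$ to the unramified homomorphism that sends Frobenius to $f_\fq a$. If the cocycle is a coboundary, then $a=0$, and evaluation at $g$ gives $b\in tB$. This proves injectivity.

Conversely, suppose that a cocycle is unramified over $K_w$. Its value on the Frobenius of $K_w$ lies in $B^{\cG_\fq}=B[t]$. After subtracting $a\xi_\fq$ for a suitable $a\in B[t]$, we may assume that it is inflated from $\cG_\fq$. It is then determined by its value at $g$, so it equals $b\eta_\fq$ for some $b\in B$.
\end{proof}

\subsection{A presentation of $V$}

Base change gives a quasi-isomorphism $P\otimes O_e\to C(O_e)$, which remains a quasi-isomorphism after tensoring with $B$. Since $T$ is a bounded complex of free modules, $\delta\circ\iota$ lifts up to homotopy to a map of complexes $\phi\colon T\to P\otimes O_e$. Using the bases of \S\ref{s:R3}, write
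\[ \phi^1(a,b)=\alpha a+\beta b, \]
where $\alpha$ and $\beta$ are $r\times r$ matrices over $O_e$. Modulo $t$ the differentials of $T$ and $P$ vanish, so $\phi$ reduces to the map that it induces on cohomology. Lemma~\ref{l:bases} gives
\begin{equation}\label{e:modt}
\phi^0\equiv1,\qquad\alpha\equiv1,\qquad\beta\equiv M^{\mathsf T}\pmod t .
\end{equation}
As $\phi$ commutes with the differentials, we also have
\begin{equation}\label{e:dbeta}
\Psi(d)\,\phi^0=-t\beta\quad\text{over }O_e .
\end{equation}

\begin{proposition}\label{p:selmer}
There is an $O$-linear isomorphism
\[ \{(a,b)\in B^R\oplus B^R:\ ta=0,\ \alpha a+\beta b=0\}\longrightarrow\Hom_O(V,B),\qquad(a,b)\mapsto h_{a,b}, \]
compatible with the inclusion $t^{e-1}O_e\subset O_e$. The homomorphism $h_{a,b}$ is the restriction to $K$ of a class in $H^1(G_S,B)$ whose localization at each $\fq\in R$ is $a_\fq\xi_\fq+b_\fq\eta_\fq$.
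\end{proposition}

\begin{proof}
Let $D=\Cone(T\otimes B\to C(B))[-1]$. We compute $H^1(D)$ in two ways.

First replace $C(B)$ by $P\otimes B$ and $\delta\iota$ by $\phi$. A class in $H^1(D)$ is then given by a $1$-cocycle $(a,b)$ of $T\otimes B$ and an element $x\in P^0\otimes B$ with $\phi^1(a,b)=dx$. Since $\phi^0$ is invertible, each class has a unique representative with $x=0$. So $H^1(D)$ is the left side of the proposition.

Next, by the definition of $C(B)$, there is an exact sequence
\[ H^0(T\otimes B)\to\bigoplus_vH^0(G_v,B)\to H^1(D)\to H^1(G_S,B)\oplus H^1(T\otimes B)\to\bigoplus_vH^1(G_v,B), \]
in which we take the last arrow to be the difference of localization and $\iota$. Here we have used $H^0(G_S,B)=0$. By Lemma~\ref{l:local}, $H^1(D)$ is the group of classes in $H^1(G_S,B)$ that become unramified over every $K_w$. Complex conjugation acts on $B$ as $-1$, so $H^*(\cG,B)=0$. Restriction to $K$ therefore identifies $H^1(D)$ with the group of continuous $\cG$-equivariant homomorphisms $X\to B$. This group is $\Hom_O(V,B)$.
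\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:23}]
Lift $\alpha$ and $\beta$ to matrices over $O$, and define an endomorphism of $O^R\oplus O^R$ by
\[ A(y,u)=(ty+\alpha^{\mathsf T}u,\ \beta^{\mathsf T}u). \]
Then $\det A=t^r\det\beta$. By \eqref{e:dbeta},
\begin{equation}\label{e:detA}
\Psi(\det d)\det\phi^0\equiv(-1)^r\det A\pmod{t^e}.
\end{equation}
For $B=O_e$, the left side of Proposition~\ref{p:selmer} is $\Hom_O(\coker A,O_e)$. The ring $O_e$ is self-injective, so dualizing gives an isomorphism
\[ \epsilon\colon(\coker A)\otimes O_e\longrightarrow V/t^eV,\qquad h_{a,b}(\epsilon(y,y'))=a\cdot y+b\cdot y'. \]

Suppose first that $m\ge n-1$, and take $e=n-1$. The module $V/t^eV$ has length at least $\min(m,e)=e$. So $t^e$ divides $\det A$, and \eqref{e:detA} gives the last assertion of the theorem.

Now suppose that $m\le n-2$, and take $e=m+1$. Then $t^m$ kills $(\coker A)\otimes O_e$, and hence kills $\coker A$ by Nakayama's lemma. Thus $A$ is injective and $\epsilon$ identifies $\coker A$ with $V$. We describe $i$ and $\pi$ in this presentation.

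Evaluating the local cocycles of Proposition~\ref{p:selmer} at Frobenius gives $h_{a,b}(i(y))=a\cdot y$ for all $(a,b)$. Hence
\begin{equation}\label{e:i}
i(y)=\epsilon(y,0)\qquad(y\in k^R).
\end{equation}
Next take $(a,b)$ with entries in $B=t^{e-1}O_e$. The associated class in $H^1(G_S,B)$ restricts to a $G$-equivariant homomorphism $\Gal(K_0/H)\to B$. Its composition with the reciprocity map at the chosen prime above $\fq\in R$ is $a_\fq\ord_w+b_\fq\,\lambda\circ\rec_w$. In the coordinates \eqref{e:genus}, the map $h_{a,b}$ is therefore $(y,y')\mapsto a\cdot y+b\cdot y'$. These maps separate the points of $V/tV$. So $\epsilon(y,y')$ has coordinates $(y,y')$ in \eqref{e:genus}, and in particular
\begin{equation}\label{e:pi}
\pi(\epsilon(0,y))=y\qquad(y\in k^R).
\end{equation}

By \eqref{e:modt} we have $\bar A(y,u)=(u,Mu)$, so $\ker\bar A=k^R\oplus0$. The isomorphism $\ker\bar A\to V[t]$ sends $(y,0)$ to the class of $A(y,0)/t=(y,0)$. By \eqref{e:i} this class is $i(y)$, so $i$ is an isomorphism. By \eqref{e:i} and \eqref{e:pi}, Lemma~\ref{l:pres} applies with $q(y,u)=y$ and $j(y)=(0,y)$. We find
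\[ \det(\bar A+jq)=\det\begin{pmatrix}0&1\\1&M\end{pmatrix}=(-1)^r, \]
and so $\det A\equiv(-1)^r\cR_2\,t^m$ modulo $t^{m+1}$. Since $\det\phi^0\equiv1$ modulo $t$, the congruence \eqref{e:detA} finishes the proof.
\end{proof}

\section{Equality of $\cR_1$ and $\cR_3$}\label{s:13}

It remains to compare $\det d$ with the Stickelberger element.

\begin{theorem}\label{t:13}
We have $\theta=u\det d$ for a unit $u\in\Lambda'$ whose augmentation is $L_{S-R}(\chi,0)$. In particular $\cR_1=\cR_3$.
\end{theorem}

\subsection{Zeta elements}

We normalize determinants so that $\det[P^0\to P^1]=\det P^0\otimes(\det P^1)^{-1}$. If such a complex is acyclic, its canonical trivialization sends the element defined by a pair of bases to the determinant of the differential. For a totally odd character $\rho$ of $G_S$ of finite order, let
\[ \tau_\rho\colon\det C(E(\rho))\longrightarrow E \]
be the isomorphism that sends the element defined by the standard bases to $1$. When $R(\rho)$ is empty, this means the canonical trivialization. We enlarge $E$ here whenever necessary.

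\begin{theorem}[Theorem 1 and \S1.1, \cite{DKS}]\label{t:dks}
Let $K'/F$ be a finite abelian CM extension unramified outside $S$. Write $\Delta$ for its Galois group and $c\in\Delta$ for complex conjugation. Let $G_S$ act on $\Z_p[\Delta]_-=\Z_p[\Delta]/(1+c)$ through $\Delta$. Then $\det C(\Z_p[\Delta]_-)$ has a basis $z_{K'}$ such that
\[ \tau_\rho(z_{K'})=\varepsilon^{\#R(\rho)}L_{S-R(\rho)}(\rho^{-1},0) \]
for every odd character $\rho$ of $\Delta$. Here $\varepsilon=\pm1$ is independent of $F$, $K'$, $S$ and $\rho$.
\end{theorem}

This is the minus $p$-part of the leading term conjecture of \cite{BKS16}, written for the dual complex. That conjecture prescribes the leading term of $L_S(\rho^{-1},s)$ when the determinant is trivialized by the Dirichlet regulator. For odd $\rho$, this leading term is $L_{S-R(\rho)}(\rho^{-1},0)\prod_{\fq\in R(\rho)}\log\N\fq$. The Dirichlet regulator is the map $o$ with its $\fq$-coordinate multiplied by $\log\N\fq$. The logarithms cancel and leave the statement above. The auxiliary set of smoothing primes in \cite{BKS16,DKS} multiplies both sides by the same Euler factors, and we have omitted it. The sign $\varepsilon$ allows for the choice of sign in the duality isomorphisms. With our normalizations it turns out to be $1$.

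\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:13}]
Let $L'/F$ be a finite subextension of $L/F$. Apply Theorem~\ref{t:dks} to $K'=HL'$, and change base along
\[ \Z_p[\Delta]_-\to\cO_E[\Gal(L'/F)],\qquad g\mapsto\chi^{-1}(g)[g]. \]
Since $\Lambda$ is local, the resulting basis lifts to a basis $z$ of $\det C(\Lambda)$. It satisfies
\begin{equation}\label{e:z}
\tau_\rho(z)=\varepsilon^{\#R(\rho)}L_{S-R(\rho)}(\chi\varphi^{-1},0),\qquad\rho=\chi^{-1}\varphi,
\end{equation}
for every character $\varphi$ of $\Gal(L'/F)$. The set of bases of $\det C(\Lambda)$ is compact, and \eqref{e:z} is a closed condition. So there is one basis $z$ that satisfies \eqref{e:z} for all characters $\varphi$ of $\Gal(L/F)$ of finite order.

Over $\Lambda'$, the element $z$ is $u$ times the basis of $\det P$ chosen in \S\ref{s:R3}, for some unit $u$. We claim that $\theta=u\det d$. Evaluate both sides at $\varphi$. In case (I) we omit finitely many $\varphi$, so that $P$, its comparison with $C(\Lambda)$, and $u$ all specialize at $\varphi$. If $R(\rho)$ is empty, the two values agree by \eqref{e:z}. Otherwise $C(E(\rho))$ is not acyclic and $L_S(\chi\varphi^{-1},0)=0$, so both values are zero. This proves the claim; in case (I) we use the fact that a nonzero element of $\Lambda$ has finitely many zeros.

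The bases of $P$ lift the standard bases. So \eqref{e:z} for $\varphi=1$ says that the image of $u$ in $\Lambda_0^*$ is
\begin{equation}\label{e:aug}
\varepsilon^rL_{S-R}(\chi,0).
\end{equation}

To find $\varepsilon$, take case (I) with $F=\Q$ and $H$ an imaginary quadratic field in which $p$ splits. Then $r=1$, and $\cR_p(\chi)$ is a nonzero multiple of the logarithm of a $p$-adic unit that is not a root of unity. So $\cR_p(\chi)\neq0$, whence $m=1$ and $\cR_2=\cR_p(\chi)$. By Theorem~\ref{t:23} and \eqref{e:aug},
\[ L_p'(\chi\omega,0)=\varepsilon\,L_{S-R}(\chi,0)\,\cR_p(\chi). \]
Part 1 of Conjecture~\ref{c:gross} is known \cite{DKV}, so $\varepsilon=1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:finite}]
By Theorem~\ref{t:13} we have $\Psi(\theta)=\Psi(u)\Psi(\det d)$, and $\Psi(u)\equiv L_{S-R}(\chi,0)$ modulo $t$. Now apply Theorem~\ref{t:23}.
\end{proof}

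\section{An example}\label{s:example}

Take $F=\Q$, $H=\Q(\sqrt{-3})$ and $p=5$. Let $L$ be the quintic subfield of $\Q(\mu_{61})$, and let $\gamma$ be the Frobenius element of $2$. Then $S=\{\infty,3,5,61\}$ and $R=\{61\}$, and (H) holds.

The element $\varpi=(1+9\sqrt{-3})/2$ has norm $61$, and $\bar\varpi\equiv1\pmod\varpi$. So $\varpi/\bar\varpi=61/\bar\varpi^2$ is a local norm from $\Q_{61}(\mu_{61})$. Thus $M=0$, and the regulator in Gross's integral conjecture vanishes.

The formula $L(\rho,0)=-\frac1{183}\sum_{a=1}^{183}a\rho(a)$, for odd characters $\rho$ modulo $183$, gives
\[ \theta=(1+\gamma^{-2})(-2-2\gamma^{-2}+2\gamma^{-3}+2\gamma^{-4})\equiv2t^2\pmod{(5,t^3)}. \]
The first factor is the Euler factor at $5$. We also have $L_{S-R}(\chi,0)=2/3$. Theorem~\ref{t:finite} now shows that $m=2$ and $\cR(\chi)=3$ in $\mathbb F_5$. In other words, $\Cl(K)^-\otimes\mathbb F_5$ is isomorphic to $\mathbb F_5[t]/t^2$, and every class $v$ with $\pi(v)=1$ satisfies
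\[ (\gamma-1)v=2[w], \]
where $[w]$ is the image in this group of the chosen prime of $K$ above $61$.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{BD} M.~Bertolini and H.~Darmon. Derived $p$-adic heights. \emph{Amer. J. Math.} 117 (1995).

\bibitem{BBDS} D.~Bullach, D.~Burns, A.~Daoud and S.~Seo. Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems. Preprint, 2021.

\bibitem{BKS16} D.~Burns, M.~Kurihara and T.~Sano. On zeta elements for $\mathbb G_m$. \emph{Doc. Math.} 21 (2016).

\bibitem{BKS17} D.~Burns, M.~Kurihara and T.~Sano. On Iwasawa theory, zeta elements for $\mathbb G_m$, and the equivariant Tamagawa number conjecture. \emph{Algebra Number Theory} 11 (2017).

\bibitem{CN} P.~Cassou-Nogu\`es. Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques. \emph{Invent. Math.} 51 (1979).

\bibitem{DDP} S.~Dasgupta, H.~Darmon and R.~Pollack. Hilbert modular forms and the Gross--Stark conjecture. \emph{Ann. of Math.} 174 (2011).

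\bibitem{DHS} S.~Dasgupta, M.~Honnor and M.~Spie\ss. On the equality of three formulas for Brumer--Stark units. Preprint, 2022.

\bibitem{DKS} S.~Dasgupta, M.~Kakde and J.~Silliman. On the minus part of the equivariant Tamagawa number conjecture for an abelian CM extension of a totally real field. arXiv:2312.09849.

\bibitem{DKV} S.~Dasgupta, M.~Kakde and K.~Ventullo. On the Gross--Stark conjecture. \emph{Ann. of Math.} 188 (2018).

\bibitem{DR} P.~Deligne and K.~Ribet. Values of abelian $L$-functions at negative integers over totally real fields. \emph{Invent. Math.} 59 (1980).

\bibitem{FG} L.~Federer and B.~Gross. Regulators and Iwasawa modules. With an appendix by W.~Sinnott. \emph{Invent. Math.} 62 (1981).

\bibitem{Fl} M.~Flach. Euler characteristics in relative $K$-groups. \emph{Bull. London Math. Soc.} 32 (2000).

\bibitem{FK} T.~Fukaya and K.~Kato. A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory. \emph{Amer. Math. Soc. Transl. Ser. 2} 219 (2006).

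\bibitem{Gr81} B.~Gross. $p$-adic $L$-series at $s=0$. \emph{J. Fac. Sci. Univ. Tokyo} 28 (1981).

\bibitem{Gr88} B.~Gross. On the values of abelian $L$-functions at $s=0$. \emph{J. Fac. Sci. Univ. Tokyo} 35 (1988).

\bibitem{Ne} J.~Nekov\'a\v r. Selmer complexes. \emph{Ast\'erisque} 310 (2006).

\bibitem{Sa} T.~Sano. Derived Bockstein regulators and anticyclotomic $p$-adic Birch and Swinnerton-Dyer conjectures. arXiv:2308.08875.

\bibitem{Ve} K.~Ventullo. On the rank one abelian Gross--Stark conjecture. \emph{Comment. Math. Helv.} 90 (2015).

\bibitem{Wi} A.~Wiles. The Iwasawa conjecture for totally real fields. \emph{Ann. of Math.} 131 (1990).

\end{thebibliography}

\end{document}
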